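\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate, fullpage, framed}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Cover}{Cover}

\title{Local reconstructors for diameter:\\ the trade-off between distance and diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A local reconstructor for diameter has query access to a sparse graph that is $\eps$-close to having diameter at most $D$, and answers edge queries to a nearby graph of diameter at most $D'$. Campagna, Guo and Rubinfeld achieved $D'=2D+2$ at distance about $3\eps$. We determine, for every $D\ge2$ and $D'\ge D$, the distance that can be achieved with a number of queries independent of the size of the graph.

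The distance is $\Theta(\eps\log(1/\eps))$ if $D<D'<4\lfloor D/2\rfloor-2$. If $D'=D$, it is $\sqrt\eps$ up to polylogarithmic factors for even $D\ge4$, and $\Theta(1)$ for odd $D$. In all other cases it is $\Theta(\eps)$. In particular, diameter $D+1$ is always achievable. For $D\ge3$, diameter $2D-2$ is achievable at distance $(1+\alpha)\eps$ with $\poly(1/(\alpha\eps))$ queries.

Our reconstructors give tolerant testers with the same parameters. We also obtain a $\poly(1/\eps)$-query tester that distinguishes diameter $D$ from being $\eps$-far from diameter $D+1$.
\end{abstract}

\section{Introduction}

Consider a graph $G$ that is too large to read, and whose diameter could be brought down to $D$ by adding an $\eps$-fraction of new edges. We would like to work with a repaired copy $\widetilde G$ of $G$ without ever writing it down. A \emph{local reconstructor} makes this possible: asked about a pair of vertices, it inspects a few places in $G$ and reports whether the pair is an edge of $\widetilde G$. It is judged by the diameter $D'$ of $\widetilde G$, the distance $\eps'$ between $G$ and $\widetilde G$, and the number of queries per answer.

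Campagna, Guo and Rubinfeld~\cite[Theorem~3.5]{CGR13} gave a reconstructor with $D'=2D+2$ and $\eps'$ slightly above $3\eps$. On $n$-vertex graphs its query bound is $\log n$ times a doubly exponential function of $1/\eps$. They derived a tolerant tester with $D'=4D+6$. Ideally one would have $D'=D$, $\eps'=O(\eps)$, and no dependence on $n$. We show that this is possible for $D=2$ and for no larger $D$, and we find what is possible instead.

\paragraph{Our results.}
Put $r=\lfloor D/2\rfloor$. For fixed $D'\ge D\ge2$ and $\eps\to0$, the best distance achievable with query complexity independent of the size of the graph is as follows.
\begin{center}
\begin{tabular}{l|l}
diameter of $\widetilde G$ & best distance $\eps'$\\ \hline
$D'=D$ odd & $\Theta(1)$\\
$D'=D\ge4$ even & $\sqrt\eps$, up to $\log^{O(1)}(1/\eps)$ factors\\
$D<D'<4r-2$ & $\Theta(\eps\log(1/\eps))$\\
all other cases & $\Theta(\eps)$
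\end{tabular}
\end{center}
The upper bounds are uniform in $D$, and include the following.
\begin{itemize}
\item Diameter $\max\{4,4r-2\}$ at distance $(1+\alpha)\eps$, with $\poly(1/(\alpha\eps))$ queries. This improves all three parameters of~\cite{CGR13} at once.
\item Diameter $D+1$ at distance $O(\eps\log(1/\eps))$, with $(1/\eps)^{O(\log(1/\eps))}$ queries.
\item Tolerant testers with the same parameters, an ordinary tester for $D$ versus $D+1$ with $\poly(1/\eps)$ queries, and a constant-query tester for even diameter with no relaxation.
\end{itemize}
Some gaps remain. The second row is tight only up to polylogarithmic factors. The lower bounds in the second and third rows apply to algorithms with $o(\log n)$ queries, and we do not exclude better distances with more queries. We also do not know whether the reconstructor for $D+1$ can be made polynomial in $1/\eps$. A polynomial local algorithm for set cover, which is an open problem of~\cite{MRRS26}, would suffice.

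\paragraph{Our approach.}
As in~\cite{CGR13}, we join a small set of vertices to a super-node. The difference is that we dominate the graph at radius about $D/2$ instead of $D$. Large balls are hit by sampling, and the small balls form a set cover instance of bounded degree. For even $D$, the radius-$r$ balls that a repair does not affect form an intersecting family. Such a family is controlled by boundedly many vertices, which we find by sampling.

For the lower bounds, note that an edge oracle cannot be asked for the new edges at a vertex, so it does not immediately give a tester. We argue directly that a small random change to the input preserves most of the new edges. We then hide, inside a graph that is cheap to repair, a part that is expensive to repair and looks the same locally.

\paragraph{Related work.}
Parnas and Ron~\cite{PR02} introduced diameter testing. Their testers distinguish diameter $D$ from being far from diameter $D'$, where $D'$ ranges from $D+4$ to $4D+2$ depending on the algorithm. The connection between reconstruction and tolerant testing is due to Brakerski~\cite{B08}. When the whole graph can be read, adding few edges to reach diameter $D$ is closely tied to set cover~\cite{DK99}. Bil\`o, Gual\`a and Proietti~\cite{BGP12} gave an $O(\log n)$-approximation, showed that this ratio remains tight when $D$ may be exceeded by a factor approaching $5/3$, and obtained twice the diameter with twice the optimal number of edges.

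We use the local algorithms of~\cite{NO08,YYI09} for independent sets and of~\cite{MRRS26} for set cover. Our treatment of small and large balls follows~\cite{ACIM99}, with the clusters of Thorup and Zwick~\cite{TZ05}. That intersecting families of small sets have bounded kernels goes back to~\cite{CK64}. Lifts are a standard obstacle to local algorithms~\cite{A80}, and Yoshida~\cite{Y11} turned integrality gaps into query lower bounds. For lower bounds on domination through sensitivity, see~\cite{FHY26}. The tree gadget of Section~\ref{s:log} plays the role of the recursive gadget for $k$-center in~\cite{JKVW25}.

\paragraph{Organization.}
Section~\ref{s:prelim} defines the model and Section~\ref{s:results} states the results. Section~\ref{s:balls} gives a subroutine for exploring balls, which is used by the reconstructors of Sections~\ref{s:relaxed} and~\ref{s:even}. Sections~\ref{s:odd} and~\ref{s:lifts} prove the lower bounds.

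\section{Preliminaries}\label{s:prelim}

We work in the sparse graph model of~\cite{PR02,CGR13}. The algorithm knows the vertex set $V=[n]$ and an upper bound $m\ge n$ on the number of edges of $G$. (If only $m=\Omega(n)$, replace $m$ by $\max\{m,n\}$ and rescale $\eps$.) A query asks for the degree of a vertex, for its $i$-th neighbor, or whether a pair is an edge. Our reconstructors, like those of~\cite{CGR13}, make an edge query only on the pair they are asked about. Our lower bounds allow arbitrary edge queries. Only queries are counted.

The distance between two graphs is the number of pairs on which they differ, divided by $m$. Let $\cP_D$ be the property of having diameter at most $D$. Deleting edges never helps, so $G$ is $\eps$-close to $\cP_D$ exactly when $\diam(G+F)\le D$ for some set $F$ of at most $\eps m$ new edges. Throughout,
\[
D\ge2,\qquad r=\lfloor D/2\rfloor,\qquad s=r-1 .
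\]
We write $B_j(u)$ for the ball of radius $j$ around $u$ in $G$, and $\vol(W)=\sum_{x\in W}(\deg(x)+1)$. Thus $\vol(V)\le3m$ and $|B_{j+1}(u)|\le\vol(B_j(u))$.

\subsection{Local reconstructors}

\begin{defn}
An \emph{$(\eps,\eps',\delta,D')$-local reconstructor (LR)} for diameter $D$ is a randomized algorithm that, given a pair of vertices, queries $G$ and returns a bit. It uses the same coin tosses for all pairs and keeps no other state. If $G$ is $\eps$-close to $\cP_D$, then with probability at least $1-\delta$ the answers must form the adjacency matrix of a graph in $\cP_{D'}$ at distance at most $\eps'$ from $G$. The query complexity is the largest number of queries made for one pair.
\end{defn}

\subsection{Tolerant testers}

\begin{defn}
An \emph{$(\eps,\eps',D')$-tolerant tester} for diameter $D$ accepts graphs that are $\eps$-close to $\cP_D$ and rejects graphs that are $\eps'$-far from $\cP_{D'}$, each with probability at least $2/3$.
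\end{defn}

\section{Local reconstructors and tolerant testers}\label{s:results}

All our algorithms have the following form, which gives a reconstructor and a tester together.

\begin{defn}
A \emph{$(q,\ell)$-patch} for diameter $D'$ is a randomized algorithm that, given a vertex $u$, makes at most $q$ queries and returns a set $X_u$ of at most $\ell$ vertices, using the same coins for all $u$. For every graph and every outcome of the coins, joining each $u$ to $X_u\setminus\{u\}$ must give diameter at most $D'$. The \emph{cost} of the patch is $\sum_u|X_u|$.
\end{defn}

\begin{theorem}\label{t:patch}
Suppose we have $M$ $(q,\ell)$-patches for diameter $D'\ge2$, possibly sharing coins. Suppose that on every graph $\eps$-close to $\cP_D$, the minimum of their costs has expectation at most $\beta m$. Then for $\eta,\delta\in(0,1)$ there are an $(\eps,\beta+\eta,\delta,D')$-LR and an $(\eps,\beta+\eta,D')$-tolerant tester for diameter $D$, with query complexity $q\cdot\poly(M,\ell,1/\eta,\log(2/\delta))$.
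\end{theorem}

\begin{proof}
A spanning star has fewer than $m$ edges, so we may assume $\beta<1$. Run all the patches with $O(\eta^{-1}\log(2/\delta))$ independent sets of coins. If $G$ is $\eps$-close, then by Markov's inequality some run has cost at most $(\beta+\eta/4)m$, except with probability $\delta/2$. Estimate the cost of every run to within $\eta m/4$ by evaluating $|X_u|$ at random vertices. By Hoeffding's inequality, polynomially many samples make all estimates accurate except with probability $\delta/2$.

The reconstructor uses the run with the smallest estimate. It declares $\{u,v\}$ an edge if it is an edge of $G$, or $u\in X_v$, or $v\in X_u$. The tester, with $\delta=1/3$, accepts if the smallest estimate is at most $(\beta+\eta/2)m$. It is sound because every run, on every graph, gives a graph in $\cP_{D'}$.
\end{proof}

We prove the next two theorems in Section~\ref{s:relaxed} and the third in Section~\ref{s:even}. Their implied constants are absolute.

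\begin{theorem}\label{t:one}
For $\alpha,\eps\in(0,1)$ there is an $(\eps,(1+\alpha)\eps,\delta,\max\{4,4r-2\})$-LR for diameter $D$ with query complexity $\poly(1/(\alpha\eps),\log(2/\delta))$.
\end{theorem}

\begin{theorem}\label{t:plus}
For $\eps\le1/9$ there is an $(\eps,O(\eps\log(1/\eps)),\delta,D+1)$-LR for diameter $D$ with query complexity $(1/\eps)^{O(\log(1/\eps))}\poly(\log(2/\delta))$.
\end{theorem}

\begin{theorem}\label{t:even}
For even $D$ and $\eps\le1/9$ there is an $(\eps,O(\sqrt\eps\log^2(1/\eps)),\delta,D)$-LR for diameter $D$ with query complexity $2^{2^{\poly(1/\eps)}}\poly(\log(2/\delta))$. For $D=2$ the distance is $O(\eps)$.
\end{theorem}

The lower bounds are proved in Sections~\ref{s:odd} and~\ref{s:lifts}.

\begin{theorem}\label{t:lower}
For every $D\ge3$ there is $c>0$ such that, for each sufficiently small fixed $\eps>0$, an $(\eps,\eps',1/3,D')$-LR for diameter $D$ needs, for infinitely many $n$,
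\begin{enumerate}[(a)]
\item $n^{\Omega(1/\log\log n)}$ queries, if $D'=D$ is odd and $\eps'\le c$;
\item $\Omega(\log n)$ queries, if $D\ge4$, $D'\le4r-3$ and $\eps'\le c\,\eps\log(1/\eps)$;
\item $\Omega(\log n)$ queries, if $D'=D\ge4$ is even and $\eps'\le c\sqrt\eps/\log^4(1/\eps)$.
\end{enumerate}
The constants in $\Omega(\cdot)$ may depend on $\eps$ and $D$.
\end{theorem}

Distance $1$ is always achievable by adding a star. Distance below $\eps$ never is, as a star together with $\lfloor\eps m\rfloor$ isolated vertices shows. Hence these four theorems give the table in the introduction. Since the upper bounds come from patches, they also give testers.

\begin{cor}\label{c:test}
Theorems~\ref{t:one}--\ref{t:even} hold with tolerant testers in place of reconstructors. In particular, for even $D$ there is a $(0,\eps,D)$-tolerant tester whose query complexity depends only on $\eps$. For every $D$ there is also a $(0,\eps,D+1)$-tolerant tester with query complexity $\poly(1/\eps)$.
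\end{cor}

The last assertion is proved at the end of Section~\ref{s:relaxed}.

\section{Exploring small balls}\label{s:balls}

In this section we reduce to balls that are small and have small overlap, at a cost that does not depend on the radius or the degrees. Given $\eta\in(0,1)$, put
\[
K=\eta^{-2},\qquad \Delta=\eta^{-3}.
\]

\begin{lemma}\label{l:balls}
For every $j\ge0$ there are a set $P_j\subseteq V$, determined by $G$, and a random set $S_j\subseteq V$ with the following properties.
\begin{enumerate}[(i)]
\item Every vertex outside $P_j$ is within distance $j$ of $S_j$, and $\E|S_j|\le5\eta m$.
\item Every $u\in P_j$ has $\vol(B_j(u))\le K$. Every vertex $a$ lies in $B_j(u)$ for at most $\Delta$ vertices $u\in P_j$.
\item With $\poly(1/\eta)$ queries one can decide membership in $P_j$ and $S_j$, list $B_{j+1}(u)$ for $u\in P_j$, and list $\{u\in P_j: a\in B_j(u)\}$ for any $a$.
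\end{enumerate}
Moreover, $P_0=\{u:\deg(u)+1\le K\}$.
\end{lemma}

\begin{proof}
Call $u$ \emph{small} if $\vol(B_j(u))\le K$. Run BFS from $u$ to depth $j$, stopping once the discovered vertices have volume above $K$. This takes $O(K)$ queries. If $u$ is not small, it finds a set $W_u\subseteq B_j(u)$ of volume above $K$. Define
\[
C(a)=\{w: d(w,a)\le j\text{ and }\vol(B_{d(w,a)}(w))\le K\},
\]
and call $a$ \emph{crowded} if $|C(a)|>\Delta$. Each $w$ lies in at most $K$ of the sets $C(a)$, so at most $\eta n$ vertices are crowded.

Membership in $C(a)$ is decided by a truncated BFS, and members have degree below $K$. If $w\in C(a)$ and $w'$ follows $w$ on a shortest path to $a$, then $B_{d(w',a)}(w')\subseteq B_{d(w,a)}(w)$, so $w'\in C(a)$. Thus $C(a)$ is empty, or is connected and contains $a$. A search from $a$ therefore lists $C(a)$, or finds that $a$ is crowded, with $O(\Delta K^2)$ queries.

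Let $P_j$ consist of the small $u$ for which $B_j(u)$ has no crowded vertex. If $u\in P_j$ and $a\in B_j(u)$, then $u\in C(a)$, which gives (ii). For $j=0$ no vertex is crowded.

Mark each vertex $x$ independently with probability $\min\{1,\eta(\deg(x)+1)\}$. Let $S_j$ consist of the marked vertices, the crowded vertices, and the non-small $u$ for which $W_u$ has no marked vertex. Then $\E|S_j|\le3\eta m+\eta n+e^{-1/\eta}n\le5\eta m$. The rest of (i) and (iii) follows from the construction.
\end{proof}

\begin{lemma}\label{l:hit}
If $t\ge3$, then any family of at most $n$ sets, each of volume at least $t$, has a hitting set of size at most $4m(\ln t)/t$.
\end{lemma}

\begin{proof}
Pick each $x$ with probability $\min\{1,(\deg(x)+1)(\ln t)/t\}$, and add one vertex from each set that is missed. The expected size is at most $(3m\ln t+n)/t$.
\end{proof}

\section{Local reconstruction with a relaxed diameter}\label{s:relaxed}

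In this section we prove Theorems~\ref{t:one} and~\ref{t:plus}. Fix a super-node $v_0$. In the analysis, $F$ is a set of at most $\eps m$ edges with $\diam(G+F)\le D$. We assume $m\ge C\eta^{-9}$ for a large absolute constant $C$, since otherwise a patch can read all of $G$ and add an optimal set of edges.

\subsection{Preliminaries}

We use two known local algorithms.

\begin{theorem}[\cite{YYI09}]\label{t:mis}
Order the vertices of a graph with $n'$ vertices and $m'$ edges uniformly at random. Decide whether $v$ is in the greedy maximal independent set by recursing on its earlier neighbors in order, stopping at the first one in the set. For uniformly random $v$, the expected number of calls is at most $1+m'/n'$.
\end{theorem}

\begin{theorem}[{\cite{MRRS26}}]\label{t:cover}
Consider set cover instances with sets of size at most $\Delta$ and elements of frequency at most $K$. There is a local computation algorithm that outputs a random cover of expected size $O(\log\Delta)$ times the optimum, and decides whether a given set is in this cover with $2^{O(\log\Delta\log K)}$ probes.
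\end{theorem}

Let $U$ be a subset of $P_s$ or of $P_r$ whose membership can be decided locally. Let $\tau(U)$ be the least size of a set that meets $B_s(u)$ for all $u\in U$. By Lemma~\ref{l:balls}, Theorem~\ref{t:cover} gives such a set $\Cover(U)$ of expected size $O(\log(1/\eta))\,\tau(U)$. Membership in it is decided with $(1/\eta)^{O(\log(1/\eta))}$ queries to $G$ and to $U$.

\subsection{High level description}

If every vertex is within distance $r$ of a set $S$, then joining $S$ to $v_0$ gives diameter at most $2r+2$. We show that the balls $B_s(u)$, $u\in P_r$, can be hit by about $|F|$ vertices. Approximating this hitting set gives diameter $2r+2$. Taking a maximal family of disjoint balls instead doubles the radius, but loses almost nothing in the number of edges.

For even $D$ we must save one more step. We replace $v_0$ by a small clique that is within distance $r$ of the vertices not helped by $F$.

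\subsection{Properties of graphs close to having small diameter}

\begin{lemma}\label{l:struct}
There is a set of at most $|F|$ vertices that meets $B_s(u)$ for all but $\eta m$ vertices $u\in P_r$.
\end{lemma}

\begin{proof}
We first find a set $Z$ of size $O(\sqrt m\log m)$ that is within distance $r$ of every vertex in $G+F$. If all radius-$r$ balls of $G+F$ have volume at least $\sqrt m$, apply Lemma~\ref{l:hit} to $G+F$. Otherwise some radius-$(r+1)$ ball of $G+F$ has at most $\sqrt m$ vertices. It serves as $Z$ because $\diam(G+F)\le2r+1$.

At most $\Delta|Z|\le\eta m$ vertices of $P_r$ are within distance $r$ of $Z$ in $G$. For any other $u\in P_r$, a shortest path from $u$ to $Z$ in $G+F$ uses an edge of $F$. Let $(a,b)$ be the first one. Then $a\in B_s(u)$, and $a$ is strictly farther from $Z$ than $b$ in $G+F$. So it suffices to take from each edge of $F$ an endpoint farthest from $Z$.
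\end{proof}

Call $u\in P_s$ \emph{intact} if $B_s(u)$ contains no endpoint of $F$. Given $L$ independent uniform vertices, let
\[
H=\{v_0\}\cup\bigcup\{B_r(u): u\text{ is sampled and }u\in P_s\},
\]
so that $|H|\le LK+1$.

\begin{lemma}\label{l:intact}
If $D=2r$, then the balls $B_r(u)$ of intact vertices intersect pairwise. Also, for any fixed $W\subseteq V$, we have $|W|\cdot\Pr[\text{no vertex of $W$ is sampled}]\le n/L$.
\end{lemma}

\begin{proof}
The radius-$r$ ball of an intact vertex is the same in $G$ and in $G+F$, and $G+F$ has diameter at most $2r$. The second statement follows from $p(1-p)^L\le1/L$ with $p=|W|/n$.
\end{proof}

\subsection{Algorithm}

We describe the new edges globally. Each vertex can list its own using Lemma~\ref{l:balls}.

\begin{framed}
\noindent\textsc{Pack}
\begin{enumerate}
\item Call $u,u'\in P_r$ conflicting if $B_s(u)\cap B_s(u')\ne\emptyset$.
\item From each $u\in P_r$ run the procedure of Theorem~\ref{t:mis} on the conflict graph, with a common random order. Abort it after $K\Delta/\eta$ calls.
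\item Join to $v_0$ the vertices of $S_r$ and the vertices whose run accepts or aborts.
\end{enumerate}
\end{framed}

\begin{proof}[Proof of Theorem~\ref{t:one}]
Every vertex of the greedy independent set is joined to $v_0$, and every vertex of $P_r$ is within distance $2s$ of that set. Every other vertex is within distance $r$ of $S_r$. So the diameter is at most $2\max\{r,2s\}+2=\max\{4,4r-2\}$.

The balls $B_s(u)$ of independent vertices are disjoint, so by Lemma~\ref{l:struct} there are at most $|F|+\eta m$ of them. The conflict graph has degree at most $K\Delta$. By Theorem~\ref{t:mis} and Markov's inequality, at most $\eta n$ runs abort in expectation. The expected cost is thus at most $(\eps+7\eta)m$. Apply Theorem~\ref{t:patch} with $\eta=\alpha\eps/8$.
\end{proof}

\begin{framed}
\noindent\textsc{PlusOne}
\begin{enumerate}
\item If $D$ is odd, let $U=P_r$ and join $S_r\cup\Cover(U)$ to $v_0$.
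\item If $D$ is even, form $H$ from $L=\lceil1/\eta\rceil$ samples and let $U=\{u\in P_s:B_r(u)\cap H=\emptyset\}$. Join $S_s\cup\Cover(U)$ to $v_0$, and make $H$ a clique.
\end{enumerate}
\end{framed}

\begin{proof}[Proof of Theorem~\ref{t:plus}]
For odd $D$, every vertex ends up within distance $r+1$ of $v_0$, so the diameter is at most $2r+2=D+1$. Lemma~\ref{l:struct} gives $\tau(U)\le|F|+\eta m$.

For even $D$, every vertex ends up within distance $r$ of the clique $H$, so the diameter is at most $2r+1=D+1$. By Lemma~\ref{l:intact}, if an intact vertex is sampled then $U$ has no intact vertex. So $U$ has at most $\eta n$ intact vertices in expectation. The endpoints of $F$ hit the balls of the others, and hence $\E\,\tau(U)\le2|F|+\eta n$. The clique costs at most $|H|^2\le\eta m$.

With $\eta=\eps$, the expected cost is $O(\eps\log(1/\eps))m$ in both cases. Apply Theorem~\ref{t:patch}.
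\end{proof}

\begin{proof}[Proof of the last assertion of Corollary~\ref{c:test}]
Replace $\Cover(U)$ by $U$ in \textsc{PlusOne}. This is still a patch for diameter $D+1$, and it makes $\poly(1/\eta)$ queries. When $F=\emptyset$, the same two lemmas give $\E|U|\le\eta m$, so the expected cost is at most $7\eta m$. Take $\eta=\eps/8$.
\end{proof}

\section{Local reconstruction of even diameter}\label{s:even}

In this section we prove Theorem~\ref{t:even}. We keep the notation of Section~\ref{s:relaxed}, with $D=2r$ and $\eta=\eps$.

\subsection{High level description}

A graph has diameter at most $2r$ exactly when its radius-$r$ balls intersect pairwise. We guess an intersecting family $\cF$ of subsets of $H$, and make every ball contain a member of $\cF$. If $\cF$ has a small member, a vertex is repaired cheaply by attaching it to all of that member. If there is no small member, then most intact vertices have balls of large volume, and a single super-node is enough.

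\subsection{A bounded kernel}

Form $H$ from $L=\lceil\Delta K^\Delta/\eps\rceil$ samples. Let $\cA=\{B_r(u):u\text{ intact}\}$. A \emph{transversal} is a set meeting every member of $\cA$. Let $H_0$ be the union of the minimal transversals of size at most $\Delta$. An intact vertex $u$ is \emph{settled} if $B_r(u)\cap H_0\subseteq H$. Let $b$ be the number of intact vertices that are not settled, and put
\[
\cF^*=\{B_r(u)\cap H: u\text{ settled}\}.
\]

\begin{lemma}\label{l:kernel}
We have $\E\,b\le\eps n$. If $T$ is a transversal of size at most $\Delta$, then $T\cap H$ meets every member of $\cF^*$. In particular, any two members of $\cF^*$, equal or not, intersect.
\end{lemma}

\begin{proof}
Every minimal transversal can be built by repeatedly taking the first member of $\cA$ not yet met and choosing one of its at most $K$ elements. So there are at most $K^\Delta$ of size at most $\Delta$, and $|H_0|\le\Delta K^\Delta$. For $h\in H_0$, apply Lemma~\ref{l:intact} to the intact vertices $u$ with $h\in B_r(u)$. If one of them is sampled then $h\in H$. Summing over $h$ gives $\E\,b\le|H_0|n/L\le\eps n$.

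The set $T$ contains a minimal transversal, which lies in $H_0$. For settled $u$, this transversal meets $B_r(u)$ in a point of $H_0$, and that point is in $H$. Finally, each member of $\cA$ is itself a transversal of size at most $K$, by Lemma~\ref{l:intact}.
\end{proof}

\subsection{Algorithm}

We use one patch for each nonempty intersecting family $\cF$ of nonempty subsets of $H$ of size at most $K$. There are at most $2^{(|H|+1)^K}=2^{2^{\poly(1/\eps)}}$ such families.

\begin{framed}
\noindent\textsc{Exact}$(\cF)$
\begin{enumerate}
\item Let $T$ be a smallest member of $\cF$, and let $U=\{u\in P_s:B_r(u)\cap H\notin\cF\}$.
\item Join every vertex of $S_s\cup\Cover(U)$ to every vertex of $T$.
\end{enumerate}
\end{framed}

\begin{proof}[Proof of Theorem~\ref{t:even}]
In the new graph every radius-$r$ ball contains a member of $\cF$, so the diameter is at most $2r$. Let $t=\eps^{-1/2}$ and condition on the samples. If some settled $u$ has $\vol(B_s(u))\le t$, take $\cF=\cF^*$. Then $|T|\le t$ and $U$ has no settled vertex, so $\tau(U)\le2|F|+b$. Otherwise take $\cF=\{\{v_0\}\}$. Then $|T|=1$, and Lemma~\ref{l:hit} gives $\tau(U)\le2|F|+b+4m(\ln t)/t$. The cheapest patch therefore has expected cost
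\[
O\big(t\,\eps\log(1/\eps)+t^{-1}\log t\,\log(1/\eps)\big)m=O(\sqrt\eps\log^2(1/\eps))m ,
\]
and Theorem~\ref{t:patch} applies.

For $D=2$ we use a different patch for each $\cF$. Call $u$ \emph{kept} if $u\in P_0$ and $B_1(u)\cap H\in\cF$, and give it $X_u=\emptyset$. Every other $u$ gets $X_u=Y_u\cup\{v_0\}$. Here $Y_u=T$ if $\deg(u)+1>\Delta$. Otherwise $Y_u$ is a smallest subset of $H$ such that $B_1(u)\cup Y_u$ meets every member of $\cF$. Always $|Y_u|\le|T|\le K$, and all closed neighborhoods in the new graph intersect.

Take $\cF=\cF^*$, or $\{\{v_0\}\}$ if $\cF^*$ is empty. At most $3m/K+2|F|+b$ vertices are not kept, which finishes the case that $\cF^*$ is empty. Otherwise we must bound $\sum|Y_u|$. At most $5m/\Delta$ vertices have a closed neighborhood of size above $\Delta$ in $G+F$, and they contribute at most $5\eps m$. For any other $u$, that neighborhood is a transversal of size at most $\Delta$, so Lemma~\ref{l:kernel} gives $|Y_u|\le\deg_F(u)$. The expected cost is $O(\eps m)$.
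\end{proof}

\section{A lower bound for odd diameter}\label{s:odd}

In this section we prove Theorem~\ref{t:lower}(a).

\subsection{Preliminaries}

Each of our lower bounds uses a distribution on graphs that are $\eps$-close to $\cP_D$. By averaging, we fix the coins so that a deterministic $q$-query algorithm succeeds with probability at least $2/3$ over the distribution. From now on $F$ is the set of non-edges of $G$ that the algorithm reports as edges, and a vertex is \emph{touched} if it is an endpoint of $F$. On success, $|F|\le\eps'm$ and $\diam(G+F)\le D'$.

We use the Ruzsa--Szemer\'edi graphs of Fischer et al.~\cite{FLNRRS02}. For infinitely many $h$, there is a bipartite graph with sides $W,W'$ of size $h$ that is the union of $T=h^{\Omega(1/\log\log h)}$ edge-disjoint induced matchings $M_i$, $i\in\Z_T$. Each has size $\mu h$, where $\mu$ is at least a positive absolute constant. Thus an edge of $M_{i'}$ has both ends in $V(M_i)$ only if $i'=i$. Extend each $M_i$ to a bijection $\pi_i:W\to W'$.

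\subsection{Construction}

The graph encodes a hidden list of $t$ out of $T$ classes of missing edges. The listed classes must be repaired, and a query reveals only one entry of the list.

Let $D=2r+1$, $N=Th$ and $t=\lfloor\eps T/2\rfloor$. The \emph{core} consists of $A=\Z_T\times(W\cup W')$, $B=\Z_T\times[h]$, and a vertex $z$. Both $A\cup\{z\}$ and $B\cup\{z\}$ are cliques. A vertex $(\beta,x)\in A$ is adjacent to $(i,y)\in B$ unless $x\in V(M_i)$.

A \emph{leg} is a path on $r$ vertices, with a \emph{base} at one end and a \emph{tip} at the other. Attaching a leg to a vertex means joining its base to that vertex. Attach $N$ \emph{right} legs to each $b\in B$. Choose $\iota\in\Z_T^t$ uniformly. For each $j\in[t]$ and $(\beta,x)\in\Z_T\times W$, create a \emph{bundle} of $\lceil N/t\rceil$ \emph{left} legs. Attach them to $(\beta,x)$ and $(\beta,\pi_{\beta+\iota_j}(x))$, and also to $z$ if $x\notin V(M_{\beta+\iota_j})$. We may take $m=C_rN^2$, with $C_r\ge1$ depending only on $r$.

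Order the left legs in each adjacency list by $j$. The number of legs with a given $j$ at a core vertex does not depend on $\iota$. So each query is answered by reading at most one coordinate of $\iota$.

Call a bundle $(j,\beta,x)$ and a vertex $(i,y)\in B$ a \emph{critical pair} if $i=\beta+\iota_j$ and $x\in V(M_i)$. The core has diameter $2$. So the cliques put any two vertices within distance $2r+1$, except possibly a left tip and a right tip. Since the matchings are induced, two such tips are too far apart only if they come from a critical pair.

For $d\in\Z_T$, let $\Pi_d$ consist of all pairs $((\beta,x),(\beta+d,y))\in A\times B$. These classes partition $A\times B$, and each has size $2w$, where $w=N^2/T=Nh$. Adding $\bigcup_j\Pi_{\iota_j}$ gives diameter at most $D$ and costs at most $2tw\le\eps m$. So every graph in the distribution is $\eps$-close to $\cP_D$.

\subsection{Analysis}

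Put $\gamma=\mu/60$.

\begin{lemma}\label{l:oddsound}
If $|F|\le\gamma N^2$ and $\diam(G+F)\le D$, then $|F\cap\Pi_{\iota_j}|\ge\mu w/2$ for all but an $8\gamma/\mu$ fraction of the indices $j$.
\end{lemma}

\begin{proof}
Call a bundle, or a vertex of $B$, \emph{dead} if each of its legs has a touched vertex. At most $2\gamma N\le\mu N/4$ vertices of $B$ are dead. At most $2\gamma tN$ bundles are dead, so all but an $8\gamma/\mu$ fraction of the indices have at most $\mu N/4$ dead bundles.

Fix such an index $j$. It has $\mu w$ critical pairs, and each bundle or vertex is in at most $h$ of them. So at least $\mu w/2$ critical pairs have no dead member. For such a pair, take an untouched leg on each side. The radius-$r$ balls of the two tips in $G+F$ consist of the legs and their core neighbors. These balls are disjoint, so an edge must join them. That edge lies in $F\cap\Pi_{\iota_j}$, and different pairs need different edges.
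\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}(a)]
Suppose $\eps'\le\gamma/C_r$. Choose $j\in[t]$ and $d\in\Z_T$ uniformly, and obtain $\iota'$ from $\iota$ by setting coordinate $j$ to $d$. Let $\cE$ be the event $|F(\iota')\cap\Pi_d|\ge\mu w/2$. Since $(\iota',j)$ is uniform, Lemma~\ref{l:oddsound} gives $\Pr[\cE]\ge2/3-8\gamma/\mu$.

Now fix $\iota$ on which the algorithm succeeds. The average of $|F(\iota)\cap\Pi_d|$ over $d$ is at most $\gamma w$. The core does not depend on $\iota$. The answer for a given pair changes only if its run on $\iota$ reads coordinate $j$, which has probability at most $q/t$. Hence $\E|F(\iota')\cap\Pi_d|\le(\gamma+2q/t)w$. Markov's inequality gives $\Pr[\cE]\le1/3+(2\gamma+4q/t)/\mu$.

The two bounds imply $q\ge\mu t/24$. Since $T\le h/\mu$, the number of vertices is polynomial in $h$, so $t=n^{\Omega(1/\log\log n)}$.
\end{proof}

\section{Lower bounds from lifts}\label{s:lifts}

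In this section we prove parts (b) and (c) of Theorem~\ref{t:lower}. Asymptotic notation refers to $N\to\infty$ with $\eps$ and $D$ fixed, except in the choice of the parameters $k$ and $t$.

\subsection{Preliminaries}

An \emph{$L$-lift} of a graph $I$ has vertex set $V(I)\times[L]$. For each edge $xx'$ of $I$ it has a perfect matching between the \emph{fibers} $\{x\}\times[L]$ and $\{x'\}\times[L]$. Fix a lift $J_0$ in which the vertices $(x,1)$ span a copy of $I$, called the \emph{first sheet}. Let $\sigma$ permute each fiber uniformly and independently, and put $J=\sigma(J_0)$.

Suppose each such $J$ has weights $c_J(y)\in[0,b]$ on its vertices. The weights are \emph{$Q$-certified} if for all $J$ and $y$ there is a set of at most $Q$ edges of $J$, the \emph{certificate} of $y$, such that $c_{J'}(y)\ge c_J(y)$ whenever $J'$ contains these edges. The next lemma says that such weights cannot favor the first sheet.

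\begin{lemma}\label{l:lift}
Let $I$ have girth at least $2R$, and let the weights be $Q$-certified. Suppose that with probability at least $2/3$, both $\sum_yc_J(y)\le\Phi$ and $\sum_xc_J(\sigma(x,1))\ge\Psi$. Then
\[
\tfrac23\Psi\le 2\Phi/L+3b\,|V(I)|\,Q/R .
\]
\end{lemma}

\begin{proof}
Let $\cE$ be the event in the statement and put $\gamma=Q/R$. Fix $x\in V(I)$, and choose $\rho\in\{0,\dots,R-1\}$ and $i\in[L]$ uniformly. The radius-$\rho$ ball around $x$ induces a tree, so the part of $J_0$ above it consists of $L$ disjoint copies of the tree. Let $\theta$ be the involution that exchanges the copies containing $(x,1)$ and $(x,i)$. Put $\sigma'=\sigma\theta$ and $J'=\sigma'(J_0)$. Then $\sigma'$ is uniform and independent of $(\rho,i)$, and $\sigma'(x,i)=\sigma(x,1)$.

The graphs $J$ and $J'$ differ only above edges of $I$ that go from distance $\rho$ to distance $\rho+1$ from $x$. Each edge of $I$ does so for at most one $\rho$. Hence, given $\sigma$, each certificate of $J$ survives in $J'$ with probability at least $1-\gamma$. The same holds in the other direction, given $\sigma'$.

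Let $\cE'$ be the event $\sum_yc_{J'}(y)\le2\Phi$. On $\cE\setminus\cE'$, more than half of the weight of $J'$ lies on vertices whose certificates do not survive in $J$. By Markov's inequality, $\Pr[\cE\setminus\cE']\le2\gamma$. Therefore
\[
\E[1_\cE\,c_J(\sigma(x,1))]\le\E[1_{\cE'}\,c_{J'}(\sigma'(x,i))]+3\gamma b
=\frac1L\,\E\Big[1_{\cE'}\sum_{i'\in[L]}c_{J'}(x,i')\Big]+3\gamma b .
\]
For every $x$, the lift $J'$ has the same distribution as $J$. Summing over $x$ proves the lemma.
\end{proof}

In both applications, $I$ is the incidence graph of $N$ \emph{variables} and a list of \emph{constraints}, each involving a $k$-tuple of variables. We draw $CN$ constraints independently, with uniformly random tuples. With high probability every variable has degree at most $\log^2N$. The expected number of cycles through exactly $\ell$ constraints is at most $(Ck^2)^\ell$, where a repeated variable counts as a cycle. So with high probability, deleting $o(N)$ constraints leaves girth $\Omega(\log N)$. We always make this deletion.

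From a lift $J$ we build a graph $G(J)$. It has a fixed part and one \emph{gadget} for each vertex of $J$, whose form depends only on the vertex of $I$ below it. Edges between gadgets follow the edges of $J$. Order the adjacency lists of gadget vertices by the underlying vertices of $I$ and then by position in the gadget. The answer to any query is then determined by at most one edge of $J$.

For a constant $b$, give each gadget the \emph{weight} $\min\{b,\sum_v\deg_F(v)\}$, where $v$ ranges over the gadget. An edge of $F$ is certified by $q+1$ queries, the last showing that it is not in $G$. So the weights are $b(q+1)$-certified, and their sum is at most $2|F|$. Lemma~\ref{l:lift} gives the following.

\begin{cor}\label{c:lift}
Suppose $G(J_0)$ is $\eps$-close to $\cP_D$. Suppose also that every $F$ with $|F|\le\eps'm$ and $\diam(G(J_0)+F)\le D'$ puts weight at least $\Psi$ on the first sheet. Then an $(\eps,\eps',1/3,D')$-LR with $q\ge1$ queries satisfies $\Psi\le6\eps'm/L+O(Nq/\log N)$.
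\end{cor}

\subsection{The logarithmic factor}\label{s:log}

Here $s\ge1$, and we may take $D'=4r-3=4s+1$. Let $k$ be large, put $p=(\ln k)/(4k)$, and draw $N$ constraints. A fixed set of $pN$ variables misses a random constraint with probability $(1-p)^k\ge k^{-1/2}$. There are $\exp(O(pN\ln k))$ such sets. By Chernoff's bound we may therefore assume that
\begin{equation}\label{e:miss}
\text{every set of at most $pN$ variables misses at least $N/(3\sqrt k)$ constraints.}
\end{equation}

The lift $J_0$ consists of the first sheet and $k$ copies of a cyclic lift, so $L=k^2+1$. In the cyclic lift, a constraint $(a_1,\dots,a_k)$ has a copy $((a_1,j+1),\dots,(a_k,j+k))$ for each $j\in\Z_k$. The $N$ variables $(a,0)$ hit all of these. Hence $J_0$ has a hitting set of size at most $2kN$.

The gadget of a constraint $(a_1,\dots,a_k)$ is the complete $k$-ary tree on the words over $[k]$ of length at most $2s-2$. Its root is the empty word. A word is adjacent to $a_i$ if it ends with $s-1$ copies of $i$; for $s=1$, the root is adjacent to every $a_i$. There is one fixed vertex $z$. Every variable, and every word of length at least $s$, is joined to $z$ by a private path of length $s+1$, whose interior belongs to its gadget.

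A word of length below $s$ is within distance $s$ of each $a_i$. So joining a hitting set to $z$ puts every vertex within distance $r$ of $z$. The graph has at most $C_sk^{2s+1}N$ vertices and edges, where $C_s$ depends only on $s$. Set $m=\lceil2kN/\eps\rceil$ and $k=\lfloor(C_s\eps)^{-1/(2s)}\rfloor$. Then $m$ is a valid bound, and $G(J_0)$ is $\eps$-close to $\cP_{2r}\subseteq\cP_D$.

\begin{lemma}\label{l:tree}
Every gadget vertex $w$ can be assigned a set $A(w)$ of at most $2s$ variables that meets every constraint whose root is within distance $2s-1$ of $w$. If $w$ is in the gadget of a variable or a constraint, then $A(w)$ consists of that variable, or of variables of that constraint.
\end{lemma}

\begin{proof}
In the gadget of a variable $a$, let $A(w)=\{a\}$. In the gadget of $(a_1,\dots,a_k)$, identify a vertex of a private path with the word at which the path starts. Let $A(w)$ consist of $a_1$ and the $a_i$ for which the letter $i$ occurs in $w$.

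A root is at distance at least $s$ from every variable and at least $2s+1$ from $z$. Two words ending in $s-1$ copies of different letters are at tree distance at least $s-1$, since otherwise their lowest common ancestor would end in both letters. So distinct variables are at distance more than $s$.

A path of length at most $2s-1$ from the root of a constraint $u$ to $w$ therefore avoids $z$ and contains at most one variable. If it contains none, then $w$ is in the gadget of $u$. Otherwise it contains a variable $a$ of $u$, and continues for at most $s-1$ steps. Either it stays in the gadget of $a$, or it enters the gadget of a constraint with $a_i=a$. In the latter case it enters at a word ending in $s-1$ copies of $i$ and takes at most $s-2$ more steps, so $i$ occurs in $w$. In all cases $A(w)$ meets $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}(b)]
Take $b=k$. Suppose $|F|\le\eps'm$ and $\diam(G(J_0)+F)\le4s+1$. Let $A$ be the union of the sets $A(w)$ over touched vertices $w$ of the first sheet. Then $|A|$ is at most $2s$ times the weight of the first sheet.

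Suppose $A$ misses $g$ constraints of the first sheet. By Lemma~\ref{l:tree}, their roots are at distance at least $2s$ from every touched vertex. So their radius-$2s$ balls are the same in $G$ and $G+F$, and any two of these balls meet or are joined by an edge of $G+F$. The balls avoid $z$, so each vertex lies in $\log^{O(1)}N$ of them. Since $G+F$ has $O(N)$ vertices and edges, $g^2\le N\log^{O(1)}N$.

By~\eqref{e:miss}, $|A|>pN$. Corollary~\ref{c:lift} now gives
\[
\frac{N\ln k}{8sk}\le\frac{13\,\eps'N}{\eps k}+O(Nq/\log N).
\]
If $\eps'\le\eps(\ln k)/(200s)$, this forces $q=\Omega(\log N)$. Finally, $\ln k=\Theta(\log(1/\eps))$ and $n=\Theta(N)$.
\end{proof}

\subsection{The square root}

Now $D'=D=2r\ge4$. In this construction each variable can be repaired by one edge, but only if the variables coordinate their choices. Without coordination, each needs nearly $t$ edges. Further vertices, called checkers, enforce this.

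Let $t$ be a large power of two, and put $k=2\log_2t$ and $\lambda=t/k^2$. Let $\Sigma=\{0,1\}^{2k}$ be a set of $t^4$ \emph{labels}.
\begin{itemize}
\item A variable $a$ has a \emph{type} $\phi(a)\in\Sigma^{\Z_t}$. All types have equally many variables.
\item A constraint $u$ consists of variables $a_1,\dots,a_k$, shifts $p_1,\dots,p_k\in\Z_t$, a \emph{color} $\omega\in[t]$, and $\kappa\in[k]^{\Z_t}$. Its \emph{entries} are $y_{j,i}=\phi(a_i)_{j+p_i}$, for $j\in\Z_t$ and $i\in[k]$.
\item A \emph{checker} $v$ consists of a color $\omega$, a table $Y\in\Sigma^{\Z_t\times[k]\times[k]}$, and choices $Z\in[k]^{\Z_t\times[k]}$. It \emph{matches} $u$ if the colors agree and $Y_{j,\kappa_j,i}=y_{j,i}$ for all $j,i$.
\end{itemize}
The \emph{hubs} are the labels, a symbol $z$, and the formal symbols listed below. Here $j\in\Z_t$, $c,i\in[k]$, $\beta\in[2k]$ indexes a bit of a label, and $\omega'$ ranges over the colors other than $\omega$. Put
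\begin{align*}
H(u)&=\{z\}\cup\{[\omega,\omega']\}\cup\{[\omega,j,\kappa_j,i,\beta,1-y_{j,i}(\beta)]\},\\
H(v)&=\{Y_{j,c,Z_{j,c}}\}\cup\{[\omega',\omega]\}\cup\{[\omega,j,c,i,\beta,Y_{j,c,i}(\beta)]\}\cup\{\langle\omega,\omega'\rangle\},
\end{align*}
where square brackets are ordered and $\langle\omega,\omega'\rangle$ is unordered. These sets have size $O(tk^3)$, and there are $\poly(t)$ hubs. Any two constraints share a hub, as do any two checkers. Also $H(u)\cap H(v)=\emptyset$ exactly when $v$ matches $u$. A hub that is not a label is used by checkers of at most two colors.

Suppose each variable $a$ has a set $X_a$ of hubs, and let $\mathcal V$ be a set of checkers. Put $X(u)=\bigcup_iX_{a_i}$. Call $u$ \emph{violated} if some $v\in\mathcal V$ matches $u$ and has $H(v)\cap X(u)=\emptyset$. To find violated constraints we use a coupling in the style of McDiarmid~\cite{M80}.

\begin{lemma}\label{l:hybrid}
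Let $Z_{j,c}$, for $j\in\Z_t$ and $c\in[k]$, be independent, and let $\cK\subseteq[k]^{\Z_t}$. For $\kappa\in\cK$ and $j\in\Z_t$, let $E_{\kappa,j}$ be an event of probability at least $1/2$ determined by $Z_{j,\kappa_j}$. Then
\[
\Pr\Big[\bigcup_{\kappa\in\cK}\bigcap_jE_{\kappa,j}\Big]\ge(1-2^{-k})^t\,|\cK|/k^t .
\]
\end{lemma}

\begin{proof}
Take an independent uniform $\kappa^*\in[k]^{\Z_t}$. For one $j$ at a time, replace every $E_{\kappa,j}$ by the event $\kappa_j=\kappa^*_j$. At step $j$, condition on the randomness at all other positions. Let $d$ be the number of distinct values $\kappa_j$ among those $\kappa$ whose other events all hold. The union has probability $d/k$ after the step. Before the step it has probability at least $1-2^{-d}\ge(1-2^{-k})d/k$, by concavity. After all steps the union is the event $\kappa^*\in\cK$.
\end{proof}

\begin{lemma}\label{l:violate}
If $\sum_a|X_a|\le\lambda N$ and $\mathcal V$ contains at least half of the checkers, then a uniformly random constraint is violated with probability at least $1/10$.
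\end{lemma}

\begin{proof}
Suppose not. Choose $u$ uniformly, and complete its entries to a table $Y$ by setting $Y_{j,\kappa_j,i}=y_{j,i}$ and choosing the rest uniformly. Then $(\omega,\kappa,Y)$ is uniform, and $\E|X(u)|\le k\lambda$. Call $(u,Y)$ \emph{fine} if $u$ is not violated and
\begin{enumerate}[(1)]
\item $X(u)$ contains no non-label hub used by a checker of color $\omega$;
\item $X(u)$ contains no $Y_{j,c,i}$ with $c\ne\kappa_j$;
\item for each $j$, at most $k/2$ indices $i$ have $y_{j,i}\in X(u)$.
\end{enumerate}
The color and the extra table entries are independent of $X(u)$. So (1) fails with probability at most $2k\lambda/t=2/k$, and (2) with probability at most $tk^3\lambda/t^4$.

For (3), the entry $y_{j,i}$ is uniform and independent of $a_{i'}$ for $i'\ne i$. So the probability that $y_{j,i}\in X_{a_{i'}}$ for some $j$ and some $i'\ne i$ is at most $tk^2\lambda/t^4$. A random type repeats a label with probability at most $t^{-2}$, so the random shift gives $\Pr[y_{j,i}\in X_{a_i}]\le\lambda/t+t^{-2}\le1/64$. For fixed $j$ these $k$ events are independent. More than half of them hold with probability at most $2^k8^{-k}=t^{-4}$. Hence for large $t$, the pair $(u,Y)$ is fine with probability at least $4/5$.

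For each $(\omega,Y)$, let $\cK$ be the set of $\kappa$ that occur in a fine pair with this color and table. On average $|\cK|/k^t\ge4/5$. For each $\kappa\in\cK$ fix such a pair $(u_\kappa,Y)$. Choose $Z$ uniformly, and let $E_{\kappa,j}$ be the event $Y_{j,\kappa_j,Z_{j,\kappa_j}}\notin X(u_\kappa)$. By (3) it has probability at least $1/2$.

If all events of some $\kappa$ hold, then $v=(\omega,Y,Z)$ matches $u_\kappa$, and $H(v)$ avoids $X(u_\kappa)$ by (1) and (2). As $u_\kappa$ is not violated, $v\notin\mathcal V$. By Lemma~\ref{l:hybrid}, a uniform checker is outside $\mathcal V$ with probability at least $\frac45(1-1/t)>\frac12$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}(c)]
Let $N$ be a multiple of the number of types and of the number of checkers, and draw $tN$ constraints. There are $\exp(O(\lambda kN))=\exp(O(tN/k))$ systems $(X_a)$ of total size at most $\lambda N$, and boundedly many sets $\mathcal V$. For each choice allowed by Lemma~\ref{l:violate}, fewer than $tN/20$ constraints are violated with probability at most $e^{-tN/80}$. So for large $t$ we may assume that, after deleting short cycles, every such choice violates at least $tN/21>\lambda N$ constraints.

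\emph{The graph.} The fixed part contains the hubs, which form a clique. It also contains $t^2N$ legs, as in Section~\ref{s:odd}, divided equally among the checkers. The legs of $v$ are attached to $H(v)$. A variable is a single vertex adjacent to $z$. The gadget of a constraint $u$ is a path on $r-1$ vertices from a tip to a base, together with one further vertex adjacent to the base and to $H(u)$. The base is also adjacent to the $k$ variables.

Every tip is within distance $r$ of the hubs, and every other vertex is within distance $r-1$. So only two tips can be more than $2r$ apart. The hubs at distance $r$ from a tip are $H(u)$ or $H(v)$, so only matching pairs need repair. Such a pair is repaired by an edge from a variable of $u$ to $H(v)$.

\emph{Closeness.} Let $J_0$ consist of the first sheet and one cyclic lift, so $L=t+1$. For $j\in\Z_t$, the copy $(u,j)$ has the variables $(a_i,j+p_i)$. Join each variable $(a,x)$ to the label $\phi(a)_x$. The variables of $(u,j)$ are then joined to $y_{j,1},\dots,y_{j,k}$, and every matching checker uses one of these. In the first sheet, join each $a$ to all labels of its type. This gives diameter at most $2r$ with at most $2tN$ edges.

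The graph has at most $C_rt^3k^3N$ vertices and edges, where $C_r$ depends only on $r$. Set $m=\lceil2tN/\eps\rceil$, and let $t$ be the largest power of two with $C_rt^2k^3\le1/\eps$. Then $m$ is a valid bound, $G(J_0)$ is $\eps$-close to $\cP_D$, and $\eps\lambda=\Theta(\sqrt\eps/\log^{7/2}(1/\eps))$.

\emph{The first sheet.} Suppose $\eps'\le\eps\lambda/24$, and let $b$ be the number of hubs. Suppose $|F|\le\eps'm$ and $F$ puts weight below $\lambda N$ on the first sheet. For a variable $a$ of that sheet, let $X_a$ be the set of hubs that $F$ joins to $a$. Then $\sum_a|X_a|\le\lambda N$. Since $2|F|\le\lambda tN\le t^2N/2$, the set $\mathcal V$ of checkers with an untouched leg contains at least half of all checkers.

Fewer than $\lambda N$ gadgets of the first sheet are touched. So some violated constraint $u$ has an untouched gadget. Let $v\in\mathcal V$ witness the violation, and take an untouched leg of $v$. In $G+F$, the radius-$r$ ball around the tip of this leg consists of the leg and $H(v)$. The radius-$r$ ball around the tip of $u$ misses the leg, and its hubs are $H(u)\cup X(u)$. The balls are disjoint, so $\diam(G+F)>2r$.

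Thus Corollary~\ref{c:lift} applies with $\Psi=\lambda N$. For large $N$ we have $6\eps'm/L\le\lambda N/2$, and hence $q=\Omega(\log N)=\Omega(\log n)$.
\end{proof}

\end{document}
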